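# Cohomology rings of strongly isospectral manifolds: sharp dimensions, large families, and a realization theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lauret, Miatello and Rossetti found pairs of strongly isospectral flat $n$-manifolds with holonomy $\mathbb Z_2^k$ and nonisomorphic graded cohomology rings, for $k\ge3$ and $n>3\cdot2^{k-2}$. We show that such pairs exist exactly when $n\ge7$ and $3\le k\le n-3$, and that the grading can be ignored. We construct strongly isospectral families of flat $n$-manifolds with $2^{\Theta(n^2)}$ different rings, and find the exact maximal family size for fixed $k$ and large $n$. Finally, any finite list of rational cohomology rings of closed oriented 3-manifolds with equal Betti numbers is realized by strongly isospectral hyperbolic 3-manifolds.

## 1. Introduction

Manifolds are closed and connected unless stated otherwise. Riemannian manifolds are *strongly isospectral* if every natural self-adjoint elliptic operator has the same spectrum on them. They then have equal Betti numbers.

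Let $G$ be a finite group of isometries of $X$. Let $H_1,\dots,H_m\le G$ act freely and be *almost conjugate*, meaning that they meet each conjugacy class of $G$ in equally many elements. We call $\{X/H_i\}$ a *Sunada family*. By Sunada's method [Sun], its members are strongly isospectral. If $\{M_i\}$ and $\{P_j\}$ are Sunada families, so is $\{M_i\times P_j\}$.

Two manifolds have **the same ring** if their rational cohomology rings are isomorphic as graded algebras. They have **different rings** if their complex cohomology algebras are not isomorphic even as ungraded algebras. In that case their rational cohomology rings are not isomorphic as abstract rings.

### Previous results

The best earlier results that I know of are the following.

* Lauret, Miatello and Rossetti [LMR, Theorem 3.3] treat $k\ge3$ and $n\ge3\cdot2^{k-2}+1$. They construct Sunada pairs of flat $n$-manifolds with holonomy $\mathbb Z_2^k$ and nonisomorphic graded rational cohomology rings. They remove the grading for $k\le5$. For even $n$, exactly one member is Kähler. They also give a pair with $(n,k)=(7,4)$ and a family of eight with $(n,k)=(24,3)$. In Remark 3.4 they ask for the ungraded statement for all $k$, and for arbitrarily large families.
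* Tenie [Te] found, by computer search, one Sunada pair of hyperbolic 3-manifolds with nonisomorphic rational cohomology rings. It has $b_1=3$.
* Miatello, Podestá and Rossetti [MPR] construct more than $2^{(n-1)(n-2)/2}$ nonhomeomorphic flat $n$-manifolds that are isospectral on the full exterior bundle. This is much weaker than strong isospectrality, and does not force equal Betti numbers.

### New results

**Theorem A (sharp range).**

1. If $n\ge7$ and $3\le k\le n-3$, there is an explicit Sunada pair of flat $n$-manifolds of diagonal type with holonomy $\mathbb Z_2^k$, $b_1=0$, and different rings.
2. For every other $(n,k)$, any two flat $n$-manifolds with holonomy $\mathbb Z_2^k$ and equal Betti numbers have the same ring.
3. A pair as in (1), with one member Kähler and the other admitting no symplectic structure, exists if and only if $k\ge3$, $n$ is even and $n\ge2k+2$.

Put $N(k)=(2^k-1)!/|\mathrm{GL}_k(\mathbb F_2)|$. Thus $N(0)=N(1)=N(2)=1$ and $N(3)=30$.

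**Theorem B (large families).** Let $R(n,k)$ be the largest size of a strongly isospectral family of flat $n$-manifolds with holonomy $\mathbb Z_2^k$ and pairwise different rings.

1. Always $R(n,k)\le N(k)$. Equality holds if $k\ge3$ and $n\ge8^k$.
2. As $n\to\infty$,
$$\frac{n^2}{64}-O(n\log n)\le\log_2\max_kR(n,k)\le\frac{n^2}{4}+O(\log n).$$
For even $n$, the lower bound is achieved by a Sunada family in which half the members are Kähler and the others admit no symplectic structure.

**Theorem C (realization).** Let $Z_1,\dots,Z_m$ be any oriented 3-manifolds with the same first Betti number. There is a Sunada family of oriented hyperbolic 3-manifolds $M_1,\dots,M_m$ such that $M_i$ has the same ring as $Z_i$ for every $i$.

So for oriented hyperbolic 3-manifolds, equality of Betti numbers is the only restriction that strong isospectrality places on rational cohomology rings.

**Corollary D.** In every fixed dimension $n\ge3$ there are arbitrarily large Sunada families with pairwise different rings.

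Theorem A replaces the exponential dimension bound of [LMR] by the optimal linear one. Corollary 7 below and Theorem B answer both questions of [LMR, Remark 3.4]. Theorem C extends Tenie's single example to all possible rings and families of any size. We do not determine the best constant in Theorem B(2).

## 2. Flat manifolds and binary codes

Let $M$ be a flat $n$-manifold with holonomy $F\cong\mathbb F_2^k$. Then $M=T/F$ for a flat torus $T$, and by transfer
$$H^*(M;\mathbb Q)=\big(\Lambda^*H^1(T;\mathbb Q)\big)^F.$$
Choose a basis $e_1,\dots,e_n$ of $H^1(T;\mathbb Q)$ with $xe_j=(-1)^{\alpha_j(x)}e_j$ for $x\in F$. The linear forms $\alpha_j$, called the *characters* of $M$, span $F^*$. Put
$$w(x)=\#\{j:\alpha_j(x)=1\}.$$
A Euclidean isometry with linear part $-\mathrm{Id}$ has a fixed point, so $w(x)<n$ for all $x$.

A *code* is a subspace of $\mathbb F_2^n$. Its elements are *words*. We identify a word with its support, whose size is its *weight*. Codes are *equivalent* if they differ by a permutation of coordinates. Associate with $M$ the codes
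$$C=\{(\alpha_1(x),\dots,\alpha_n(x)):x\in F\},\qquad D=C^\perp=\Big\{I:\sum_{j\in I}\alpha_j=0\Big\},$$
of dimensions $k$ and $n-k$. The monomials $e_I$, $I\in D$, form a basis of $H^*(M;\mathbb Q)$, and
$$e_Ie_J=\pm e_{I\cup J}\ \text{ if }I\cap J=\emptyset,\qquad e_Ie_J=0\ \text{ otherwise.}\tag{1}$$
In particular, equivalent codes give the same ring. The next three lemmas are elementary and essentially standard.

**Lemma 1.** (a) The Betti numbers of $M$ determine the weight distributions of $C$ and $D$.

(b) The $d$-dimensional codes in $\mathbb F_2^n$ with a given weight distribution form at most $N(d)$ equivalence classes.

*Proof.* (a) The number of words of weight $i$ in $D$ is $b_i$. Averaging traces on the exterior algebra gives the MacWilliams identity
$$\sum_i b_iy^i=2^{-k}\sum_{x\in F}(1+y)^{n-w(x)}(1-y)^{w(x)}.$$
Setting $y=1$ determines $k$. The polynomials $(1+y)^{n-w}(1-y)^w$ are linearly independent, so the distribution of $w$ is determined.

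(b) Write the code as the image of $(\alpha_1,\dots,\alpha_n):\mathbb F_2^d\to\mathbb F_2^n$. Since $n-2w(x)=\sum_j(-1)^{\alpha_j(x)}$, the function $w$ determines the multiset of the $\alpha_j$.

List the prescribed nonzero weights as $w_1,\dots,w_{2^d-1}$. Then $w(x)=w_{\eta(x)}$ for some bijection $\eta:\mathbb F_2^d\setminus0\to\{1,\dots,2^d-1\}$. The group $\mathrm{GL}_d(\mathbb F_2)$ acts freely on these bijections, and the orbit of $\eta$ determines the code up to equivalence. ∎

**Lemma 2.** The following are equivalent:

(i) every character of $M$ has even multiplicity;

(ii) the flat metric is Kähler;

(iii) $M$ admits a symplectic structure;

(iv) $n$ is even and $\omega^{n/2}\ne0$ for some $\omega\in H^2(M;\mathbb R)$.

These conditions imply $n\ge2k+2$.

*Proof.* Under (i), choose an orthogonal complex structure on each isotypic subspace of the holonomy representation. Their sum commutes with $F$, giving (ii). Clearly (ii)⇒(iii)⇒(iv). An invariant 2-form is a sum of 2-forms on the isotypic subspaces. It can be nondegenerate only if all of these have even dimension, so (iv)⇒(i).

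Under (i) there are at most $n/2$ distinct characters, and they span $F^*$. They are not a basis, since otherwise some $x$ would have $w(x)=n$. Hence $k<n/2$. ∎

We describe manifolds of diagonal type by *lists* $(\alpha_1|\beta_1),\dots,(\alpha_n|\beta_n)$ of pairs of linear forms on $F$. An element $x\in F$ acts on $T^n=\mathbb R^n/\mathbb Z^n$ by
$$y_j\longmapsto(-1)^{\alpha_j(x)}y_j+\tfrac12\beta_j(x).$$
The *type* of $x$ is $(w(x),t(x))$, where
$$t(x)=\#\{j:\alpha_j(x)=0,\ \beta_j(x)=1\}.$$
The element $x$ has no fixed point exactly when $t(x)>0$. Call the list *admissible* if the $\alpha_j$ span $F^*$ and $t(x)>0$ for all $x\neq0$. Then $T^n/F$ is a flat manifold of diagonal type with holonomy $F$ and characters $\alpha_j$.

**Lemma 3** (Miatello–Rossetti; see [LMR, Theorem 3.1]). Admissible lists of equal length with the same multiset of types give a Sunada family.

*Proof.* Let $G$ be the finite group of isometries of $T^n$ generated by signed permutations and translations by $\frac14\mathbb Z^n$. The circle maps $y\mapsto-y$ and $y\mapsto-y+\frac12$ are conjugate by a translation by $\frac14$. Hence elements of equal type are conjugate in $G$. ∎

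## 3. What the ungraded ring remembers

Call codes $D,D'$ *similar* if there is a bijection $\phi:D\to D'$ such that $I,J$ are disjoint exactly when $\phi(I),\phi(J)$ are, and in that case $\phi(I\cup J)=\phi(I)\cup\phi(J)$.

**Proposition 4.** Let $M,M'$ have codes $D,D'$ as above. If $H^*(M;\mathbb C)\cong H^*(M';\mathbb C)$ as ungraded algebras, then $D$ and $D'$ are similar.

The proof uses conjugacy of maximal tori, a device familiar from the isomorphism problem for monoid algebras [BG].

*Proof.* Let $A=H^*(M;\mathbb C)$. The group $\operatorname{Aut}(A)$ of all algebra automorphisms is a linear algebraic group. The torus $(\mathbb C^*)^n$ acts on $A$ by rescaling the $e_j$, and the basis vectors $e_I$ have pairwise distinct weights for this action.

Choose a maximal torus $S\le\operatorname{Aut}(A)$ containing the image of $(\mathbb C^*)^n$. It commutes with that image, so it preserves each weight space $\mathbb Ce_I$. Hence the $S$-stable lines are exactly the lines $\mathbb Ce_I$. Define $A'$ and $S'$ in the same way.

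Let $\Phi:A\to A'$ be an isomorphism. Maximal tori of a complex linear algebraic group are conjugate [Bo, 11.3]. After composing $\Phi$ with an automorphism, we may therefore assume $\Phi S\Phi^{-1}=S'$. Then $\Phi(\mathbb Ce_I)=\mathbb Ce_{\phi(I)}$ for a bijection $\phi:D\to D'$. By (1), $\phi$ is a similarity. ∎

A *circuit* is a minimal nonempty word of $D$. If $J\subset I$ are words, so is $I\setminus J$. Thus every word is a disjoint union of circuits, and a similarity preserves inclusion and circuits. The following are therefore invariants of the ungraded algebra:

* the number of circuits (compare [LMR, Corollary 1.3]);
* the largest number $\nu(D)$ of pairwise disjoint nonempty words.

If $b_1=0$, all nonempty words have weight at least two. The words of weight two, called *pairs*, are then the sets $\{i,j\}$ with $\alpha_i=\alpha_j$. By Lemma 2,
$$\text{if }b_1(M)=0,\text{ then }\ \nu(D)=n/2\iff M\text{ is Kähler}.\tag{2}$$

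The code of a product of manifolds is the direct sum of their codes.

**Lemma 5 (cancellation).** If $D\oplus E$ and $D'\oplus E$ are similar, so are $D$ and $D'$.

*Proof.* Join two circuits of a code $D$ when they meet. For each component $c$ of this graph, let $D_c$ consist of the words contained in the union of the circuits in $c$. These unions are disjoint for different $c$, so $D=\bigoplus_cD_c$.

The words of $D_c$ are exactly the disjoint unions of circuits in $c$. Hence similarities respect this decomposition. Two codes are thus similar exactly when their multisets of similarity classes of summands agree. These multisets add under direct sum. ∎

**Proposition 6 (rigidity).** Suppose that $b_1(M)=b_1(M')=0$ and that neither manifold has a character of multiplicity one. If $D$ and $D'$ are similar, they are equivalent.

*Proof.* Let $\phi$ be a similarity. For a circuit $I$, let $\delta(I)$ be the dimension of the projection of $D$ to the coordinates in $I$. Exactly $|D|/2^{\delta(I)}$ words are disjoint from $I$, so $\phi$ preserves $\delta$.

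If $I$ is a pair, then $\delta(I)\le2$. Otherwise $|I|\ge3$ and $I$ contains no pair. Each $i\in I$ then lies in a pair whose other element is outside $I$, so $\delta(I)=|I|\ge3$. Therefore $\phi$ maps pairs bijectively to pairs.

Divide the coordinates into classes according to their characters. The pairs in a class of size $q\ge2$ form one component, with $\binom q2$ vertices, of the intersection graph of all pairs. So $\phi$ induces a size-preserving bijection of classes. Choose a bijection $\sigma$ of coordinates that induces it.

The map $\sigma$ sends pairs to pairs. Any other circuit $I$ meets each class at most once, and meets a class exactly when it meets some pair in that class. Thus $\sigma(I)$ and $\phi(I)$ meet the same classes, once each. They differ by a sum of pairs, so $\sigma(I)\in D'$. Circuits span $D$ and $|D|=|D'|$, whence $\sigma(D)=D'$. ∎

**Corollary 7.** The pairs constructed in [LMR, Theorem 3.3] have different rings for every $k\ge3$ and $n>3\cdot2^{k-2}$.

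*Proof.* By the formulas defining their holonomy representations, both manifolds have $b_1=0$. The first has at most one character of odd multiplicity, and the second has at least $2^{k-1}\ge4$.

For the first, $\nu=\lfloor n/2\rfloor$. Among any $\lfloor n/2\rfloor$ disjoint nonempty words, the pairs cover all but at most three coordinates. This allows at most three odd multiplicities. Hence $\nu<\lfloor n/2\rfloor$ for the second manifold. ∎

## 4. Proof of Theorem A

### Raising the holonomy rank

A *seed* is a pair of lists of length $n_0$ on $F\oplus\mathbb F_2$, where $\dim F=k_0$ and the last coordinate is called $s$, with these properties:

* in each list, the $\alpha_j$ do not involve $s$, are nonzero, and span $F^*$;
* in each list, $t>0$ on all nonzero elements of $F\oplus\mathbb F_2$;
* for each value of $s$, the two lists have the same multiset of types.

Setting $s=0$ gives a Sunada pair with parameters $(n_0,k_0)$. We call this the case $\ell=0$.

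For $\ell\ge1$, work on $F\oplus\mathbb F_2^\ell$, with coordinates $s_1=s,s_2,\dots,s_\ell$ on the second summand. Fix $\varepsilon\in\{1,2\}$. Append to both lists $\varepsilon$ copies of
$$(s_1|s_2),\ (s_2|s_3),\ \dots,\ (s_{\ell-1}|s_\ell),\ (s_\ell|0).$$

The new lists are admissible. Their characters clearly span. Consider a nonzero element $(x,s_1,\dots,s_\ell)$. If $(x,s_1)\ne0$, the seed gives $t>0$. Otherwise take the least $i$ with $s_i=1$. Then $i\ge2$, and the entry $(s_{i-1}|s_i)$ gives $t>0$.

The multisets of types agree for each fixed $(s_1,\dots,s_\ell)$. We obtain a Sunada pair with $b_1=0$ and
$$(n,k)=(n_0+\varepsilon\ell,\ k_0+\ell).\tag{3}$$
The new characters add $(\varepsilon-1)\ell$ circuits to each code. So if the two seed codes have different numbers of circuits, all these pairs have different rings.

We now give two seeds. The linear parts of their smallest cases appear in [LMR]. The translation parts are chosen to accommodate the extra variable $s$.

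### The first seed

Let $p,q,r$ be coordinates on $F=\mathbb F_2^3$, and put $z=p+q+r$. For $h\ge1$ take the following lists, where an exponent denotes repetition:
$$\begin{aligned}
\mathcal S_h:\ &(p|q+s),(q|r+s),(r|p+s),\ (p|s),(q|s),(r|s),\ (p+q|p),\ (p+q|0)^{h-1},\\
\mathcal S'_h:\ &(p|q+s),(q|r+s),(r|p+s),\ (z|s),(z|s),(z|s),\ (p+q|r),\ (p+q|0)^{h-1}.
\end{aligned}$$
Let $x^*=x$ for $x\in\{000,111\}$, and $x^*=x+111$ otherwise. We claim that the type of $(x,s)$ in $\mathcal S_h$ equals that of $(x^*,s)$ in $\mathcal S'_h$.

In both cases the first six entries contribute as follows.

| $x$ | $s=0$ | $s=1$ |
|---|---|---|
| $000$ | $(0,0)$ | $(0,6)$ |
| weight 1 | $(2,1)$ | $(2,3)$ |
| weight 2 | $(4,1)$ | $(4,1)$ |
| $111$ | $(6,0)$ | $(6,0)$ |

Here we use that a nonconstant cyclic word $pqr$ contains $01$ exactly once, and that changing $s$ switches all six translation parts.

For the remaining entries, note that $x\mapsto x^*$ preserves $p+q$. On $\{p=q\}=\{000,001,110,111\}$ we have $p(x)=r(x^*)$. This proves the claim. The seventh entry gives $t=1$ at $x=111$, so we have a seed with $(n_0,k_0)=(6+h,3)$.

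Both codes have $3+\binom h2$ pairs. The other circuits of $\mathcal S_h$ have characters $\{p,q,p+q\}$, and there are $4h$ of them. The other circuits of $\mathcal S_h'$ have characters
$$\{p,q,p+q\},\qquad\{r,z,p+q\},\qquad\text{or}\qquad\{p,q,r,z\},$$
and there are $h+3h+3$ of them. So the circuit numbers differ.

With $\varepsilon=1$, formula (3) covers all $k\ge3$ and $n\ge k+4$.

With $\varepsilon=2$ and $h$ even, it covers all $k\ge3$ and all even $n=2k+h\ge2k+2$. In this case every multiplicity in the first manifold is even, while $p$ has multiplicity one in the second. Lemma 2 gives the existence statement in part (3) of the theorem.

### The second seed

To reach $n=k+3$, let $p,q,r,c$ be coordinates on $\mathbb F_2^4$, again with $z=p+q+r$. Take
$$\begin{aligned}
\mathcal U:\ &(p|r+c),\ (r|p+q),\ (c|p),\ (q|c),\ (q+c|c),\ (p+c|s),\ (r|s),\\
\mathcal U':\ &(q|r+c),\ (r|p+c),\ (c|q),\ (z|c),\ (z+c|c),\ (p|s),\ (z+c|s).
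\end{aligned}$$
Each entry of the next table has three digits: $w$, then $t$ at $s=0$, then $t$ at $s=1$.

| $pqr$ | 000 | 100 | 010 | 001 | 110 | 101 | 011 | 111 |
|---|---|---|---|---|---|---|---|---|
| $\mathcal U,\ c=0$ | 002 | 223 | 213 | 212 | 412 | 411 | 412 | 611 |
| $\mathcal U',\ c=0$ | 002 | 411 | 412 | 412 | 223 | 212 | 213 | 611 |
| $\mathcal U,\ c=1$ | 323 | 324 | 334 | 511 | 313 | 512 | 511 | 512 |
| $\mathcal U',\ c=1$ | 334 | 323 | 324 | 313 | 511 | 511 | 512 | 512 |

Rows with the same $c$ are permutations of each other, and $t$ vanishes only at the identity. This is a seed with $(n_0,k_0)=(7,4)$.

In terms of positions in the lists, the circuits are
$$\mathcal U:\ 27,\ 136,\ 345,\ 1456;\qquad\quad \mathcal U':\ 57,\ 345,\ 347,\ 1246,\ 12356,\ 12367.$$
Their numbers differ. Taking $\varepsilon=1$ covers $n=k+3$ for all $k\ge4$. This proves part (1).

### Necessity

If $k\le2$ or $n-k\le2$, apply Lemma 1 to $C$ or $D$. The Betti numbers then determine the codes up to equivalence. Only $(n,k)=(6,3)$ remains for part (2).

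By Lemma 1(a), the Betti numbers detect whether $C$ or $D$ has a word of weight one. If one of them does, that code splits as $\mathbb F_2\oplus E$, where $\dim E=2$ and the weight distribution of $E$ is determined. Lemma 1(b) applies again.

Otherwise the characters are six points of the Fano plane $F^*\setminus0$, with repetitions, and any five of them span. The set of distinct points is neither a basis nor a basis together with its sum, since in both cases some $x$ would have $w(x)=6$. Up to $\mathrm{GL}_3(\mathbb F_2)$, five configurations remain.

| Configuration | Betti numbers |
|---|---|
| a line, and a triple point off it | $b_2=3$ |
| a line with one point doubled, and a double point off it | $b_2=2$ |
| two lines, with their common point doubled | $b_2=1,\ b_3=4$ |
| two lines, with another of their points doubled | $b_2=1,\ b_3=3$ |
| six distinct points | $b_2=0$ |

The Betti numbers distinguish them, which proves part (2).

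Finally, consider a pair as in part (3). Lemma 2 forces $n$ to be even with $n\ge2k+2$, and part (2) forces $k\ge3$. ∎

## 5. Proof of Theorem B

### Part (1)

The upper bound follows from Lemma 1.

For the lower bound, let $F=\mathbb F_2^k$ and let $\eta:F\setminus0\to\{1,\dots,2^k-1\}$ be a bijection. The sum of its values is $\Sigma=2^{k-1}(2^k-1)$. Form a list by taking, for each nonzero $\alpha\in F^*$:

* one entry $(\alpha|\beta)$ for every $\beta\in F^*$;
* a further $2\sum_{y:\alpha(y)=1}\eta(y)$ copies of $(\alpha|0)$.

Its length is $n_k=2^k(2^k-1)(2^{k-1}+1)\le8^k$.

For nonzero $x,y$, the number of $\alpha$ with $\alpha(x)=\alpha(y)=1$ is $2^{k-2}$ if $x\ne y$, and $2^{k-1}$ if $x=y$. Hence, for $x\neq0$,
$$w(x)=2^{2k-1}+2^{k-1}\big(\Sigma+\eta(x)\big),\qquad t(x)=2^{k-1}(2^{k-1}-1)>0.$$
By Lemma 3, these lists give a Sunada family $\{M_\eta\}$.

All characters are nonzero and repeated. If the codes $D_\eta$ and $D_{\eta'}$ are similar, Proposition 6 makes $C_\eta$ and $C_{\eta'}$ equivalent. The formula for $w$ then gives $\eta=\eta'\circ g$ for some $g\in\mathrm{GL}(F)$.

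Choosing one $\eta$ from each orbit gives $N(k)$ pairwise nonsimilar codes. For $n>n_k$, multiply all the manifolds by a fixed flat torus. By Lemma 5 and Proposition 4, the rings are pairwise different.

### Part (2)

The number of $d$-dimensional subspaces of $\mathbb F_2^a$ lies between $2^{d(a-d)}$ and $4\cdot2^{d(a-d)}$. Thus there are at most $4(n+1)2^{n^2/4}$ codes of length $n$, which gives the upper bound.

For the lower bound, take $n$ large and put
$$m=\lfloor(n-8)/6\rfloor,\qquad d=\lfloor3m/4\rfloor.$$
On $W=(\mathbb F_2^2)^m$, with coordinates $(u_i,v_i)$, take two copies of each of the entries
$$(u_i|v_i),\qquad(v_i|u_i+v_i),\qquad(u_i+v_i|u_i)\qquad(1\le i\le m).$$
One such triple describes the Hantzsche–Wendt 3-manifold. An element of $W$ with exactly $j$ nonzero blocks has type $(4j,2j)$.

Restricting this list to a $d$-dimensional subspace $K\le W$ gives an admissible list, and hence a Kähler flat manifold $M_K$ of dimension $6m$. Let $A_j(K)$ count the elements of $K$ with exactly $j$ nonzero blocks. Subspaces with the same vector $(A_1,\dots,A_m)$ give a Sunada family.

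Choose $K$ uniformly at random. A nonzero vector lies in $K$ with probability $\theta=(2^d-1)/(4^m-1)$. Two distinct nonzero vectors both lie in $K$ with probability
$$\theta\,\frac{2^d-2}{4^m-2}\le\theta^2.$$
Therefore
$$\sum_{j=1}^m\operatorname{Var}A_j\le\sum_{j=1}^m\mathbb EA_j<2^d.$$
Apply Markov's inequality to $\sum_j(A_j-\mathbb EA_j)^2$. With probability at least $3/4$,
$$|A_j-\mathbb EA_j|\le2^{d/2+1}\quad\text{for all }j.\tag{4}$$

A given nonzero linear form vanishes on $K$ with probability at most $2^{-d}$. So $b_1(M_K)>0$ with probability at most $3m2^{-d}\le1/4$. Thus at least half of all $K$ satisfy both (4) and $b_1(M_K)=0$.

At most $2^{(d/2+3)m}$ integer vectors satisfy (4). So one vector is shared by at least
$$2^{d(2m-d)-1-(d/2+3)m}\ \ge\ 2^{9m^2/16-3m-2}$$
of these subspaces. Here we used $d(3m/2-d)=9m^2/16-(3m/4-d)^2$.

The code $C$ of $M_K$ determines $K$, and an equivalence class contains at most $(6m)!$ codes. Keep one $K$ from each class. By Proposition 6 we obtain a Sunada family $\{M_K\}$ with pairwise nonsimilar codes $D$, of size at least
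$$2^{9m^2/16-O(m\log m)}=2^{n^2/64-O(n\log n)}.$$

Let $P,P'$ be the pair from the first seed with $\ell=0$ and $h=n-6m-6\ge2$. The manifolds $M_K\times P$ and $M_K\times P'$ together form a Sunada family in dimension $n$. By Lemma 5 and Proposition 4, the $M_K\times P$ have pairwise different rings, and so do the $M_K\times P'$. This proves the lower bound.

If $n$ is even, so is $h$. By Lemma 2, every $M_K\times P$ is Kähler and no $M_K\times P'$ is symplectic. All have $b_1=0$, so by (2) the rings in the first half differ from those in the second. ∎

**Remark.** Some hypothesis is needed in Proposition 6. Compare [CP, Remark 4.5] for real Bott manifolds. The expectation in [LMR, Remark 2.10], that inequivalent almost conjugate representations always give nonisomorphic rings, fails even within Sunada families.

To see this, take the codes $C_\eta$ from part (1). On $F=C_\eta^\perp$ use the entries $(x_j|0)$ and $(0|x_j)$ for $1\le j\le n_k$. The type of $x$ is $(|x|,|x|)$. By the MacWilliams identity these lists give a Sunada family, and its codes $D=C_\eta\oplus\mathbb F_2^{n_k}$ fall into $N(k)$ equivalence classes.

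Any two nonzero words of $C_\eta$ meet, because every nonzero character occurs in $M_\eta$. So each ring is $\Lambda^*\mathbb Q^{n_k}$ tensored with an algebra in which all products of positive-degree elements vanish. The graded dimensions of that algebra do not depend on $\eta$. Hence all these manifolds have the same ring.

## 6. Proof of Theorem C

For an oriented 3-manifold $Z$, let
$$\mu_Z(a,b,c)=\langle a\cup b\cup c,[Z]\rangle$$
be the alternating trilinear form on $H^1(Z;\mathbb Q)$. By Poincaré duality it determines the graded ring. Multiplying the form by a nonzero rational number gives an isomorphic ring, as one sees by rescaling $H^2$ and $H^3$.

We use three classical results.

* **(T1)** Every class in $H_3(B;\mathbb Z)$, for a CW complex $B$, is represented by a map from a closed oriented 3-manifold, possibly disconnected [Tho].
* **(T2)** Every loop in a closed oriented 3-manifold is freely homotopic to a knot whose complement has a complete hyperbolic metric of finite volume ([My], together with Thurston's hyperbolization theorem [Thu]).
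* **(T3)** All but finitely many Dehn fillings of such a complement are hyperbolic [Thu].

### An equivariant realization theorem

**Proposition 8.** Let $G$ be a finite group, $V$ a finite-dimensional $\mathbb QG$-module, and $\mu$ a $G$-invariant alternating trilinear form on $V$. There is an oriented hyperbolic 3-manifold $X$ with a free, orientation-preserving, isometric $G$-action, and a $G$-isomorphism $V\cong H^1(X;\mathbb Q)$ under which $\mu_X$ is a positive multiple of $\mu$.

Sullivan [Sul] realized all alternating forms without a group action. Cooper and Long [CL] proved the case $V=0$. Bartel and Page [BP] realized every module $V$, without prescribing the form. We combine generic Dehn surgery, as in [CL, BP], with a bordism approach to Sullivan's theorem that [Ol] attributes to Kreck.

*Proof.* **Step 1: the form.** Choose a $G$-invariant lattice $L\subset V^*$. Put $\pi=L\rtimes G$ and $B=K(\pi,1)$. Let $p:\widetilde B\to B$ be the $G$-cover with fundamental group $L$. Since $\widetilde B$ is homotopy equivalent to a torus, there are equivariant identifications
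$$H^1(\widetilde B;\mathbb Q)=V,\qquad H_3(\widetilde B;\mathbb Q)=(\Lambda^3V)^*.$$
So $\mu$ is an invariant homology class. Choose an integer $c>0$ such that $c\,p_*\mu$ comes from integral homology.

A *model* is an oriented 3-manifold $Y$ with a $\pi_1$-surjective map $f:Y\to B$ such that $f_*[Y]=c\,p_*\mu$ in rational homology. Models exist. Apply (T1), take the connected sum of the components, and add summands $S^1\times S^2$ mapped through $S^1$ to generators of $\pi$.

Given a model, let $X\to Y$ be the pulled-back $G$-cover. It is connected, and the equivariant lift $\tilde f:X\to\widetilde B$ is $\pi_1$-surjective. Hence $\tilde f^*:V\to H^1(X;\mathbb Q)$ is injective.

The class $\tilde f_*[X]$ is $G$-invariant and has image $c|G|\,p_*\mu$ under $p_*$. By transfer, $p_*$ is injective on invariant rational classes. So $\tilde f_*[X]=c|G|\mu$. In other words, $\mu_X$ restricts to $c|G|\mu$ on $V$.

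It remains to find a hyperbolic model with $b_1(X)=\dim V$.

**Step 2: surgery preserves models.** Let $\kappa\subset Y$ be a knot whose image in $B$ is null-homotopic, and let $\mathcal N$ be a tubular neighbourhood. Homotope $f$ to be constant on $\mathcal N$.

For a slope $\sigma$ on $\partial\mathcal N$, let $Y_\sigma$ be the corresponding Dehn filling of the exterior of $\kappa$. Extend $f$ by the constant map on the new solid torus. The extension is $\pi_1$-surjective, because the fundamental group of the exterior surjects onto $\pi_1Y$. It represents the same homology class, namely the image in $H_3(B,\mathrm{pt})$ of the relative fundamental class of the exterior. Thus $Y_\sigma$ is a model. Let $X_\sigma$ be its $G$-cover.

**Step 3: generic surgery.** We claim that for all but finitely many $\sigma$,
$$b_1(X_\sigma)\le b_1(X),\tag{5}$$
with strict inequality if a lift of $\kappa$ is nonzero in $H_1(X;\mathbb Q)$.

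The preimage of $\mathcal N$ in $X$ consists of $|G|$ solid tori, each mapped homeomorphically to $\mathcal N$. Let $E$ be their exterior. Then
$$H_1(\partial E;\mathbb Q)=\mathbb Q^{|G|}\otimes H_1(\partial\mathcal N;\mathbb Q).$$
The intersection form is $(u\otimes\sigma)\cdot(u'\otimes\sigma')=\langle u,u'\rangle(\sigma\cdot\sigma')$, where $\langle\ ,\ \rangle$ is the standard positive definite inner product. Put
$$U_\sigma=\{u\in\mathbb Q^{|G|}:u\otimes\sigma\text{ maps to }0\text{ in }H_1(E;\mathbb Q)\}.$$
Filling kills exactly the lifts of $\sigma$, so
$$b_1(X_\sigma)=b_1(E)-|G|+\dim U_\sigma.$$

The kernel of $H_1(\partial E;\mathbb Q)\to H_1(E;\mathbb Q)$ is isotropic, and distinct slopes have nonzero intersection number. Therefore the subspaces $U_\sigma$ are mutually orthogonal, and at most $|G|$ of them are nonzero. Let $\sigma_0$ be the meridian, so that $X_{\sigma_0}=X$. For all but finitely many $\sigma$ we get
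$$b_1(X_\sigma)=b_1(X)-\dim U_{\sigma_0}.$$

Suppose a lift of $\kappa$ is rationally nonzero. By Poincaré duality, some closed oriented surface in $X$ has nonzero intersection number with it. Arrange that the surface meets the solid tori in meridian discs. Its intersection with $E$ then gives a nontrivial relation among the meridians. So $U_{\sigma_0}\neq0$, which proves the claim.

**Step 4: conclusion.** Choose a model with $b_1(X)$ minimal. Suppose $b_1(X)>\dim V$. Then the kernel of $H_1(X;\mathbb Z)\to L$ contains a class of infinite order. Represent it by a loop, project the loop to $Y$, and perturb it to a knot. This knot is null-homotopic in $B$ and has a rationally nonzero lift. Step 3 contradicts minimality. Hence $b_1(X)=\dim V$.

By (T2), there is a null-homotopic knot in $Y$ with hyperbolic complement. By (T3) and (5), some surgery on it gives a hyperbolic model with $b_1(X_\sigma)\le\dim V$. Equality holds by Step 1. Lift the hyperbolic metric to $X_\sigma$. ∎

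### Almost conjugate subgroups with independent cubic forms

**Lemma 9.** For every $m$ there are a finite group $G$, almost conjugate subgroups $H_1,\dots,H_m$, a finite-dimensional $\mathbb QG$-module $W$, vectors $v_i\in W$, and $G$-invariant symmetric trilinear forms $\tau_i$ on $W$ such that
$$W^{H_i}=\mathbb Qv_i,\qquad\tau_i(v_j,v_j,v_j)=\delta_{ij}.$$

*Proof.* First let $m=2$. We use the classical triple in which $G=\mathrm{GL}_3(\mathbb F_2)$ and $H_1,H_2$ are the stabilizers of a point $x_0$ and a line $\ell_0$ of the Fano plane. Every element of $G$ fixes equally many points and lines. So the two permutation characters agree, and the subgroups are almost conjugate.

Let $W$ be the space of rational-valued functions on the seven points with sum zero. Each $H_i$ has two orbits on points. Hence $W^{H_i}$ is spanned by $v_i$, where
$$v_1=7\cdot\mathbf 1_{x_0}-1,\qquad v_2=7\cdot\mathbf 1_{\ell_0}-3.$$
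For a line $\ell$ write $\hat f(\ell)=\sum_{x\in\ell}f(x)$. Consider the invariant symmetric forms
$$\tau(f,g,h)=\sum_xf(x)g(x)h(x),\qquad\hat\tau(f,g,h)=\sum_\ell\hat f(\ell)\hat g(\ell)\hat h(\ell).$$
The function $\hat v_1$ takes the value $4$ three times and $-3$ four times. The function $\hat v_2$ takes the value $12$ once and $-2$ six times. Therefore
$$\begin{pmatrix}\tau(v_1,v_1,v_1)&\tau(v_2,v_2,v_2)\\ \hat\tau(v_1,v_1,v_1)&\hat\tau(v_2,v_2,v_2)\end{pmatrix}=\begin{pmatrix}210&84\\84&1680\end{pmatrix}.$$
This matrix is invertible, so suitable rational combinations of $\tau$ and $\hat\tau$ give $\tau_1$ and $\tau_2$.

For general $m$, choose $d\ge1$ with $2^d\ge m$ and let $G^d$ act on $W^{\otimes d}$. For $(i_1,\dots,i_d)\in\{1,2\}^d$ take
$$H_{i_1}\times\dots\times H_{i_d},\qquad v_{i_1}\otimes\dots\otimes v_{i_d},\qquad\tau_{i_1}\otimes\dots\otimes\tau_{i_d}.$$
All the required properties pass to these products. Keep any $m$ of them. ∎

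*Proof of Theorem C.* Identify each $H^1(Z_i;\mathbb Q)$ with $\mathbb Q^b$. With the data of Lemma 9, put
$$V=W\otimes\mathbb Q^b,\qquad\mu=\sum_{i=1}^m\tau_i\otimes\mu_{Z_i},$$
where $G$ acts trivially on $\mathbb Q^b$. The form $\mu$ is $G$-invariant. It is alternating because each $\tau_i$ is symmetric and each $\mu_{Z_i}$ is alternating. Moreover $V^{H_j}=v_j\otimes\mathbb Q^b$, and the restriction of $\mu$ to this subspace is $\mu_{Z_j}$.

Take $X$ from Proposition 8 and set $M_j=X/H_j$. These manifolds form a Sunada family of oriented hyperbolic 3-manifolds. Pullback identifies $H^1(M_j;\mathbb Q)$ with $V^{H_j}$ and multiplies the triple product by $|H_j|$. Thus $\mu_{M_j}$ is a positive multiple of $\mu_{Z_j}$, and $M_j$ has the same ring as $Z_j$. ∎

*Proof of Corollary D.* For $1\le i\le m$, let $Z_i$ be the connected sum of $i$ copies of $T^3$ and $3(m-i)$ copies of $S^1\times S^2$. All have $b_1=3m$. Let $M_i$ be given by Theorem C.

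The ideal $\mathfrak m=H^{>0}(M_i;\mathbb C)$ is the unique maximal ideal, so $\dim\mathfrak m/\mathfrak m^2$ is an invariant of the ungraded algebra. Products span a $3i$-dimensional subspace of $H^2$ and all of $H^3$. Hence
$$\dim\mathfrak m/\mathfrak m^2=6m-3i,$$
and the $M_i$ have pairwise different rings. For $n>3$, take the product with a round $S^{n-3}$, which adds one to each of these numbers. ∎
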